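\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\bar\sigma}
\newcommand{\pto}{\xrightarrow{P}}
\newcommand{\dto}{\xrightarrow{d}}

\title{Exact Inference at the Oracle Rate under Two-way Clustering with Serially and Spatially Dependent Common Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper constructs a confidence interval for a regression coefficient under two-way clustering that is uniformly asymptotically exact in all five dependence regimes, including the one in which the distribution of the OLS estimator cannot be estimated. The common effects may be serially and spatially dependent. Under the assumptions of Hounyo and Lin (2026), whose bootstrap covers four regimes, the interval shrinks at the OLS rate and agrees to first order with the oracle interval whenever OLS is asymptotically normal. Earlier intervals that are exact in every regime shrink more slowly.

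Exactness requires neither their spectral condition nor their restriction on heterogeneous scores. Without the latter, the rate acquires a second term, and we show that no valid interval can avoid it. The construction rests on a Stein identity for two-way arrays that holds whether or not the limit is Gaussian.

\bigskip
\noindent\textbf{JEL Classification}: C12, C15, C23, C31

\medskip
\noindent\textbf{Keywords}: Clustered data, two-way clustering, similar tests, Stein's method, uniform inference.
\end{abstract}

\section{Introduction}

Panel data are routinely clustered along two dimensions, and the usual two-way standard error (Cameron, Gelbach, and Miller 2011) relies on a normal approximation. That approximation can fail. Menzel (2021) shows that when row and column effects are weak, their interaction produces a non-Gaussian limit, which no procedure can estimate uniformly consistently.

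This paper asks whether that failure rules out exact confidence intervals of the right length. We work in the model of Hounyo and Lin (2026), henceforth HL, where the common effects are serially and spatially dependent. HL sort the data generating processes (DGPs) into five regimes. Their Theorem 3.3 shows that a hybrid bootstrap, PWB-H, is uniformly consistent in four. Their Proposition IB.2(c) asserts that any interval which is exact in one of the two non-Gaussian regimes must undercover in the other.

Two ways to cover non-Gaussian limits uniformly are known, both for independent common effects. Davezies, D'Haultf\oe uille, and Guyonvarch (2025) and Le Minh (2026) give procedures that may be conservative when the limit is not Gaussian. Hounyo, Lin, Song, and Wang (2026), the closest work to ours, obtain exact coverage in every regime by averaging over random matchings. Unless clustering is strong, their interval is longer than the standard deviation of the full-sample estimator by a diverging factor.

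We show that neither price has to be paid. Instead of estimating the law of the estimator, we construct a random critical value whose errors in rejection probability average to zero under every DGP. The idea of generating similar tests by applying a differential operator to a suitable function is the ``$D$ method'' of Wijsman (1958). We obtain the operator by the leave-out argument of Stein (1972), deleting one row and one column at a time; such deletions are also used by Chiang, Matsushita, and Otsu (2025). Dependence is handled by large blocks, as in Bester, Conley, and Hansen (2011). The main step is to find a function that the operator turns into a distribution function and that reproduces the normal critical value in Gaussian cases.

The paper has four results. (i) A single equal-tailed interval is uniformly asymptotically exact over all five regimes, without HL's Assumptions 2 and 6. (ii) Under HL's assumptions, it has the oracle rate everywhere and equals the oracle interval to first order whenever OLS is asymptotically normal. (iii) Under those assumptions it can be computed without auxiliary randomness, so HL's Proposition IB.2(c) is false as stated. (iv) Three lower bounds show that the rate cannot be improved, and that first-order agreement with the oracle cannot be extended to the non-Gaussian regimes.

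Section~\ref{sec:model} sets out the model. Section~\ref{sec:method} gives the procedure and the results, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\section{Model Setting and Five Asymptotic Regimes}\label{sec:model}

\subsection{Two-way Clustering with Dependent Common Effects}

For $i\le N$ and $t\le T$, let
\[
\bm y_{it}=\bm X_{it}\bm\beta+\bm u_{it},\qquad \bm\beta\in\mathbb R^K,
\]
with the same finite number of observations in each intersection. The target is $\theta=\bm\varrho^\top\bm\beta$ for a known unit vector $\bm\varrho$. Let $\wh{\bm\beta}$ be the OLS estimator and $\wh\theta=\bm\varrho^\top\wh{\bm\beta}$. Limits are taken as $n=\min\{N,T\}\to\infty$.

\begin{assumption}\label{as:rep}
$(\bm y_{it},\bm X_{it},\bm u_{it})=f(\bm\alpha_i,\bm\xi_t,\bm\varepsilon_{it})$ for a Borel function $f$ that may depend on $(N,T)$. The three families of latent variables are mutually independent. The $\bm\alpha_i$ are the values of a strictly stationary field on $\mathbb Z^2$ at $N$ distinct known sites, $\{\bm\xi_t\}$ is strictly stationary, and the $\bm\varepsilon_{it}$ are i.i.d.
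\end{assumption}

The score $\bm s_{it}=\bm X_{it}^\top\bm u_{it}$ will have mean zero. Its Hoeffding decomposition is
\begin{equation}\label{eq:hoef}
\bm s_{it}=\bm a_i+\bm d_t+\bm w_{it},\qquad \bm w_{it}=\bm v_{it}+\bm e_{it},
\end{equation}
where $\bm a_i=E(\bm s_{it}\mid\bm\alpha_i)$, $\bm d_t=E(\bm s_{it}\mid\bm\xi_t)$, and $\bm e_{it}=\bm s_{it}-E(\bm s_{it}\mid\bm\alpha_i,\bm\xi_t)$. Put $\bm Q=E(\bm X_{it}^\top\bm X_{it})$, $\bm b=\bm Q^{-1}\bm\varrho$, and
\[
\bm\Sigma=\Var\Big(\frac1{NT}\sum_{i,t}\bm s_{it}\Big),\qquad
\sigma^2=\bm b^\top\bm\Sigma\bm b,\qquad
\eta^2=\frac{\tr\bm\Sigma}{n},\qquad
\bs^2=\sigma^2+\eta^2 .
\]
Thus $\sigma$ is the standard deviation of the linear term of $\wh\theta-\theta$; we call it the oracle rate. The quantity $\eta$ bounds the order of the quadratic term.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the $L_p$ norm. The standard normal distribution function is $\Phi$, with $\bar\Phi=1-\Phi$. The level $\alpha\in(0,1)$ is fixed, and $z_0=\Phi^{-1}(1-\alpha/2)$.

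\subsection{Five Asymptotic Regimes}

Let $\sigma_{ak}^2$, $\sigma_{dk}^2$, and $\sigma_{vk}^2$ be the variances of the $k$th coordinates of $N^{-1/2}\sum_i\bm a_i$, $T^{-1/2}\sum_t\bm d_t$, and $(NT)^{-1/2}\sum_{i,t}\bm v_{it}$. HL label a coordinate D, V, or I according as $\max\{T\sigma_{ak}^2,N\sigma_{dk}^2\}$ diverges, vanishes, or has a finite positive limit. The last two cases are marked G if $\sigma_{vk}^2\to0$ and N otherwise. This gives three Gaussian regimes (D, V\&G, I\&G) and two non-Gaussian regimes (V\&N, I\&N). PWB-H covers all but I\&N. Our procedure does not classify the regime.

\section{Stein-Corrected Interval (SCI)}\label{sec:method}

\subsection{Construction}

The idea is visible in the product model $y_{it}=\theta+\alpha_i\xi_t-E\alpha_iE\xi_t$. There the scaled estimation error is $S=XY-\mu_1\mu_2$, where $X\sim\mathcal N(\mu_1,1)$ and $Y\sim\mathcal N(\mu_2,1)$ are independent. The law of $S$ depends on $(\mu_1,\mu_2)$, which cannot be estimated consistently. However, Gaussian integration by parts gives
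\[
E\big(S\Gamma-X\Gamma_Y-Y\Gamma_X+\Gamma_{XY}\big)=0
\]
for every $\Gamma(X,Y)$ that is bounded with bounded derivatives. If $\alpha/2$ plus the integrand lies in $[0,1]$, it is the rejection probability of a test of exact size $\alpha/2$. The following algorithm carries this out in the general model.

\medskip
\noindent\textbf{Algorithm 1. Stein-Corrected Interval}
\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=*]
\item Split the sites into groups $\mathcal I_g$, $g=1,\dots,G$, and the periods into blocks $\mathcal J_h$, $h=G+1,\dots,2G$. The letters $j,k$ range over all $2G$ labels. Let $\pi_g=|\mathcal I_g|/N$, $\pi_h=|\mathcal J_h|/T$, and
\[
\bm Q_{gh}=\frac1{NT}\sum_{\mathcal I_g\times\mathcal J_h}\bm X_{it}^\top\bm X_{it},\qquad
\wh{\bm S}_{gh}=\frac1{NT}\sum_{\mathcal I_g\times\mathcal J_h}\bm X_{it}^\top\wh{\bm u}_{it},
\]
where $\wh{\bm u}_{it}$ is the OLS residual. Let $\bm Q_j$ and $\wh{\bm s}_j$ be the sums of these over row or column $j$. Put $\wh{\bm Q}=\sum_{g,h}\bm Q_{gh}$, $\wh{\bm b}=\wh{\bm Q}^{-1}\bm\varrho$, and $\wh{\bm x}_j=\wh{\bm Q}^{-1}(\bm Q_j-\pi_j\wh{\bm Q})\wh{\bm b}$.

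\item Let $\wh A$ be the $2G\times2G$ matrix with $\wh A_{gh}=\wh A_{hg}=\wh{\bm b}^\top\wh{\bm S}_{gh}$ and zeros elsewhere. Set
\[
\wh B_{jk}=\wh A_{jk}-\wh{\bm x}_j^\top\wh{\bm s}_k-\wh{\bm x}_k^\top\wh{\bm s}_j,\qquad
\widetilde\theta=\wh\theta+\sum_j\wh{\bm x}_j^\top\wh{\bm s}_j,\qquad
\wh\eta^2=\frac1n\sum_j|\wh{\bm s}_j|^2 .
\]

\item For a symmetric matrix $B$, define $r=B\mathbf 1$ and
\begin{equation}\label{eq:stats}
\begin{gathered}
W=|r|^2,\qquad F=\tfrac12|B|^2,\qquad V=W-F,\\
m_0=\tr B^3,\qquad m_l=r^\top B^lr\quad(l=1,2,3).
\end{gathered}
\end{equation}
Evaluate these at $B=\wh B$, and let $\kappa=\|\wh B\|+\wh\eta$.

\item For a constant $\Lambda\ge1$, define the following functions of $V$, holding $(F,\kappa)$ fixed:
\[
\ell=(V^2+F^2+\kappa^4)^{1/4},\qquad \nu=\Lambda(\kappa\ell^3)^{1/2},
\]
\[
\varsigma=\sqrt{V^2+\nu^2}+2\nu,\qquad \tau=\sqrt{V^2+\nu^2}-V+\nu .
\]
For $z=\pm z_0$ and $Z\sim\mathcal N(0,1)$, let
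\[
\psi_z(t)=\frac{\Phi(t\wedge z)\bar\Phi(t\vee z)}{\Phi'(t)},\qquad
\gamma(x,V)=\frac1{\sqrt\varsigma}\,E_Z\,\psi_z\Big(\frac{x+\sqrt\tau Z}{\sqrt\varsigma}\Big).
\]
With subscripts on $\gamma$ denoting partial derivatives, set
\begin{equation}\label{eq:H}
H_z(x)=\bar\Phi(z)+x\gamma-V\gamma_x+(m_0-2m_1)\gamma_V+\tfrac12m_1\gamma_{xx}+2m_2\gamma_{xV}+2m_3\gamma_{VV}.
\end{equation}

\item Draw $U$ uniformly on $(0,1)$, independently of the data, and report
\[
[\wh L,\wh R]=\big[\widetilde\theta-H_{z_0}^{-1}(U),\ \widetilde\theta-H_{-z_0}^{-1}(U)\big].
\]
\end{enumerate}
If $\wh{\bm Q}$ is singular or $\kappa=0$, report any interval; this event has vanishing probability.

Apart from the terms in $\wh{\bm x}_j$, the statistic $V$ is the usual two-way variance estimator applied to the blocks. Those terms account for the quadratic part of the OLS error, whose role was pointed out by Davezies et al.\ (2025). The ratio $\kappa/\ell$ measures the departure from normality. The next lemma shows that Step 5 is well defined.

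\begin{lemma}\label{lem:H}
There is $\Lambda_0$, depending only on $\alpha$, such that the following hold for $\Lambda\ge\Lambda_0$, $z=\pm z_0$, every symmetric $B$, and every positive $\kappa\ge\|B\|$.
\begin{enumerate}[label=(\alph*)]
\item $H_z$ is a continuous, strictly increasing distribution function, and $H_{z_0}<H_{-z_0}$.
\item $H_z(-x)+1-H_z(x)\le C\ell^2/x^2$ for $x>0$, where $C$ depends only on $(\alpha,\Lambda)$.
\item If $V\to1$, $F=O(1)$, and $\kappa\to0$, then $H_z(x)\to\mathbb I\{x>z\}$ for $x\ne z$.
\item For fixed $(F,\kappa)$, the function $\gamma$ and its partial derivatives up to order three are bounded on $\mathbb R^2$. They are jointly continuous in $(x,V,F,\kappa)$.
\end{enumerate}
\end{lemma}

\subsection{Uniform Exactness}

Fix constants $p>4$, $\lambda>2p/(p-4)$, and $C_0<\infty$.

\begin{assumption}\label{as:mom}
(i) $E\bm s_{it}=\bm 0$, $\lambda_{\min}(\bm Q)\ge1/C_0$, and $\|\bm X_{it}\|_{2p}+\|\bm u_{it}\|_{2p}\le C_0$.
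(ii) For every unit vector $\bm c$,
\[
\frac{\|\bm c^\top\bm a_i\|_p^2}{N}+\frac{\|\bm c^\top\bm d_t\|_p^2}{T}+\frac1{NT}\le C_0\,\bm c^\top\bm\Sigma\bm c .
\]
\end{assumption}

\begin{assumption}\label{as:mix}
The strong mixing coefficients of $\{\bm\xi_t\}$ satisfy $\alpha(s)\le C_0s^{-\lambda}$. The strong mixing coefficient of the spatial field, taken over all pairs of sets at distance at least $s$, satisfies $\alpha_{\infty,\infty}(s)\le C_0s^{-1}$.
\end{assumption}

Let $\mathcal B$ be the class of DGPs satisfying Assumptions \ref{as:rep}--\ref{as:mix}. It contains HL's class, with $p=4(\zeta+\delta)$ in their notation. Here we read their bounds as uniform over the class, and their spatial mixing coefficient as that of the underlying field, as in Conley (1999).

We drop HL's Assumption 2, which restricts the spectral expansion of $\bm v_{it}$. We also drop their Assumption 6, which bounds the condition number of $\bm\Sigma$. The latter fails, for example, in a regression on an intercept and an i.i.d.\ regressor when the error has a time effect. Two facts relate $\bs$ to the oracle rate:
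\begin{equation}\label{eq:rates}
\bs/\sigma\to1\ \text{ under HL's Assumption 6},\qquad \bs\asymp\sigma\ \text{ whenever }N\asymp T.
\end{equation}
The first holds because then $\tr\bm\Sigma=O(\sigma^2)$. The second holds because $\eta=O(1/n)$ by Lemma~\ref{lem:mom} and $(NT)^{-1/2}=O(\sigma)$ by Assumption~\ref{as:mom}.

\begin{assumption}\label{as:tune}
$\Lambda\ge\Lambda_0$ is fixed, $G\to\infty$, and $G^2\log G=o(\log n)$. The $\mathcal J_h$ are consecutive intervals whose lengths differ by at most one. The $\mathcal I_g$ are nonrandom, and their sizes differ by $O(N^{1/2})$. After $O(N^{7/8})$ sites are deleted, distinct groups are at distance at least $N^{1/8}$.
\end{assumption}

This assumption restricts only the user's choices, and suitable groups exist for any configuration of sites. Tile the lattice by squares of side $\lceil N^{1/4}\rceil$. Averaging over shifts of the tiling shows that, for some shift, only $O(N^{7/8})$ sites lie within $N^{1/8}$ of the boundary of their square. Then assign the squares, one at a time, to the group that is currently smallest.

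\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:rep}--\ref{as:tune}, the SCI has the following properties.
\begin{enumerate}[label=(\alph*)]
\item \textbf{(Exactness in all regimes).}
\[
\sup_{f\in\mathcal B}\Big\{\big|P_f(\theta<\wh L)-\tfrac\alpha2\big|+\big|P_f(\theta>\wh R)-\tfrac\alpha2\big|\Big\}\to0 .
\]
\item \textbf{(Rate).} $|\wh L-\theta|+|\wh R-\theta|=O_P(\bs)$, uniformly over $\mathcal B$.
\item \textbf{(No loss in Gaussian cases).} Consider a sequence in $\mathcal B$ with $\bs/\sigma\to1$. If $(\wh\theta-\theta)/\sigma\dto\mathcal N(0,1)$, then
\[
\wh L=\wh\theta-z_0\sigma+o_P(\sigma),\qquad \wh R=\wh\theta+z_0\sigma+o_P(\sigma).
\]
This normal limit holds whenever $\|\bm b^\top\bm v_{it}\|_p^2=o(NT\sigma^2)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:rates}, the rate in (b) is the oracle rate on HL's class, and on all of $\mathcal B$ when $N\asymp T$. Under HL's assumptions, the last condition in (c) holds in the three Gaussian regimes. In those regimes the draw $U$ is asymptotically irrelevant.

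On HL's class the draw can be replaced by a statistic. Let $\wh F_A=\sum_{g,h}\wh A_{gh}^2$ and
\[
\wh U=\Phi\bigg(\frac{G^{1/2}\sum_g\wh A_{g,G+g}}{(\wh F_A+G^{-1/2}|\wh B\mathbf 1|^2)^{1/2}}\bigg).
\]

\begin{theorem}\label{thm:det}
On any subclass of $\mathcal B$ over which $\bs/\sigma\to1$ uniformly, Theorem~\ref{thm:main} remains true with $U$ replaced by $\wh U$.
\end{theorem}

\subsection{Discussion}

\subsubsection{What Remains Impossible}

Call a possibly randomized interval \emph{valid} if the limit inferior of its minimal coverage over $\mathcal B$ is at least $1-\alpha$.

\begin{proposition}\label{prop:lower}
Let $C_0$ be sufficiently large.
\begin{enumerate}[label=(\alph*)]
\item Each of the five regimes contains a sequence along which no valid interval has length $o_P(\sigma)$.
\item If $N/T\to\infty$, then $\mathcal B$ contains a sequence with $\sigma=o(\bs)$ along which no valid interval has length $o_P(\bs)$.
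\item Each of V\&N and I\&N contains a sequence along which, for every constant $q$, no valid interval lies in $[\wh\theta-q\sigma,\wh\theta+q\sigma]$ with probability tending to one.
\end{enumerate}
\end{proposition}

Parts (a) and (b) show that neither term of $\bs$ can be removed from Theorem~\ref{thm:main}(b). Part (c) shows that Theorem~\ref{thm:main}(c) has no analogue in the non-Gaussian regimes. Its proof uses Menzel's example in the same way as HL do.

Part (c) is also what survives of HL's Proposition IB.2(c), which Theorem~\ref{thm:det} contradicts. Their proof treats the critical value as asymptotically constant. In non-Gaussian regimes ours stays random and depends on the estimation error. The results of Menzel and HL on estimating the limit law are unaffected. Nor is there a conflict with Bei and Navjeevan (2026). They exclude quantile-unbiased estimators whose limit densities at zero are bounded below uniformly in the local parameter, whereas the spread of our endpoints grows with that parameter.

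\subsubsection{Comparison with Existing Methods}

Table~\ref{tab:comp} compares the guarantees on HL's class. The matching interval keeps some advantages: it is simpler, needs weaker moment conditions, and extends to GMM.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\hline\hline
 & PWB-H & Matching & SCI\\
\hline
Exact in D, V\&G, I\&G, V\&N & \checkmark & \checkmark & \checkmark\\
Exact in I\&N & & \checkmark & \checkmark\\
Oracle rate in V\&N & \checkmark & & \checkmark\\
Oracle rate in I\&N & & & \checkmark\\
Oracle interval in V\&G, I\&G & \checkmark & & \checkmark\\
Serially and spatially dependent effects & \checkmark & & \checkmark\\
\hline\hline
\end{tabular}
\caption{\textbf{Asymptotic guarantees.} ``Matching'' is the interval of Hounyo et al.\ (2026), whose guarantees are for independent common effects.}\label{tab:comp}
\end{table}

\section{Conclusion}\label{sec:conclusion}

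Under two-way clustering, the distribution of the OLS estimator cannot be estimated uniformly. Exact coverage, the oracle rate, and first-order agreement with the usual interval in Gaussian cases can nevertheless be achieved together.

Our results are asymptotic. We have not computed a numerical value of $\Lambda_0$ or studied finite-sample performance, and the number of blocks grows only logarithmically. In non-Gaussian regimes the interval depends on $U$ or, in Theorem~\ref{thm:det}, on the labeling of the blocks. We leave open whether that dependence can be removed, and what the best constant in the length is.

\section*{Appendix}
\appendix

Throughout, $C$ and $c$ are positive constants that do not depend on $N$, $T$, or $f\in\mathcal B$.

\section{Proof of Main Theorems}

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to take an arbitrary sequence in $\mathcal B$ and prove each claim along a subsequence.

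\paragraph{Step 1: Reduction to an array.}
Define
\[
\bm s_g=\frac1N\sum_{\mathcal I_g}\bm a_i,\qquad
\bm s_h=\frac1T\sum_{\mathcal J_h}\bm d_t,\qquad
\bm s^w_{gh}=\frac1{NT}\sum_{\mathcal I_g\times\mathcal J_h}\bm w_{it}.
\]
Define $\bm q_j$ and $\bm q^w_{gh}$ in the same way from the decomposition \eqref{eq:hoef} of $\bm X_{it}^\top\bm X_{it}-\bm Q$. Lemma~\ref{lem:mom} and Assumption~\ref{as:mom} give
\begin{equation}\label{eq:orders}
\begin{gathered}
\|\bm b^\top\bm s_j\|_4\le\frac{C\sigma}{\sqrt G},\qquad
\|\bm s_j\|_4\le\frac{C\eta\sqrt n}{\sqrt G},\qquad
\|\bm q_j\|_4\le\frac{C}{\sqrt{nG}},\\
\|\bm s^w_{gh}\|_4+\|\bm q^w_{gh}\|_4\le\frac{C}{G\sqrt{NT}} .
\end{gathered}
\end{equation}
The sums of these variables over all $g$, all $h$, or all pairs obey the same bounds with $G$ replaced by one. Note that $(NT)^{-1/2}\le\min\{C\sigma,1/n\}$.

The block sums of the true score and of the design are
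\[
\bm S_{gh}=\pi_h\bm s_g+\pi_g\bm s_h+\bm s^w_{gh},\qquad
\bm Q_{gh}=\pi_g\pi_h\bm Q+\pi_h\bm q_g+\pi_g\bm q_h+\bm q^w_{gh}.
\]
Put $\bm x_j=\bm Q^{-1}\bm q_j\bm b$, $\bar{\bm x}=\sum_j\bm x_j$, and $\bar{\bm s}=\sum_j\bm s_j$. Let $A_{gh}=A_{hg}=\bm b^\top\bm S_{gh}$, with zeros elsewhere, and define
\[
B_{jk}=A_{jk}-\bm x_j^\top\bm s_k-\bm x_k^\top\bm s_j\quad(j\ne k),\qquad B_{jj}=0,\qquad S=\sum_{j<k}B_{jk}.
\]
From now on the statistics in \eqref{eq:stats} refer to $B$, and those of Algorithm 1, including $\kappa$, carry hats.

Let $\epsilon=n^{-1/2}$. Write $O_G(a)$ for a term that is $O_P(G^Ca)$ uniformly in the labels, so that $O_G(\epsilon)=o_P(G^{-l})$ for every $l$. By \eqref{eq:orders},
\[
\wh{\bm Q}-\bm Q=\sum_j\bm q_j+O_G(\epsilon^2),\qquad
\wh{\bm b}=\bm b-\bar{\bm x}+O_G(\epsilon^2),\qquad
\wh{\bm\beta}-\bm\beta=\bm Q^{-1}\bar{\bm s}+O_G(\bs).
\]
We substitute these into $\wh\theta-\theta=\wh{\bm b}^\top\sum_{g,h}\bm S_{gh}$ and $\wh{\bm S}_{gh}=\bm S_{gh}-\bm Q_{gh}(\wh{\bm\beta}-\bm\beta)$. With $y_j=\bar{\bm x}^\top\bm s_j+\bm x_j^\top\bar{\bm s}$ and $c_0=\wh{\bm b}^\top\bm Q(\wh{\bm\beta}-\bm\beta)$, this gives
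\begin{align}
\wh\theta-\theta&=\sum_{g,h}A_{gh}-\bar{\bm x}^\top\bar{\bm s}+O_G(\epsilon\bs),\label{eq:theta}\\
\wh A_{gh}&=A_{gh}-\pi_hy_g-\pi_gy_h-\pi_g\pi_hc_0+O_G(\epsilon\bs),\label{eq:Ahat}\\
\wh{\bm x}_g&=\bm x_g-\pi_g\sum_{g'}\bm x_{g'}+O_G(\epsilon^2),\qquad
\wh{\bm s}_g=\bm s_g-\pi_g\sum_{g'}\bm s_{g'}+O_G(\bs).\label{eq:xs}
\end{align}
The analogue of \eqref{eq:xs} holds for columns. Here $c_0=\wh\theta-\theta-\bar{\bm x}^\top\bar{\bm s}+O_G(\epsilon\bs)=O_P(\bs)$. The quantities $|y|$, $\sum_gy_g$, and $\sum_hy_h$ are $O_P(\bs)$ as well, and $|\pi|=O(G^{-1/2})$.

It follows from \eqref{eq:Ahat} that $|\wh A-A|$ and $|\wh A\mathbf 1-(A\mathbf 1-y)|$ are $O_P(\bs G^{-1/2})$. By \eqref{eq:xs}, the stacked vectors $(\bm x_j)$ and $(\bm s_j)$, whose norms are $O_P(\epsilon)$ and $O_P(\bs/\epsilon)$, are estimated with errors $o_P(\epsilon)$ and $o_P(\bs/\epsilon)$. Also $\sum_j(\bm x_j^\top\bm s_j)^2=O_P(\bs^2/G)$. Finally, $\wh r=\wh A\mathbf 1$ because $\sum_j\wh{\bm x}_j=\sum_j\wh{\bm s}_j=\bm 0$, while $r_j=(A\mathbf 1)_j-y_j+2\bm x_j^\top\bm s_j$. Hence
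\begin{equation}\label{eq:reduce}
|\widetilde\theta-\theta-S|+|\wh B-B|+|\wh r-r|+\Big|\wh\eta-\Big(\frac1n\sum_j|\bm s_j|^2\Big)^{1/2}\Big|=o_P(\bs).
\end{equation}

\paragraph{Step 2: Decoupling.}
By Lemma~\ref{lem:couple}, we may replace the variables in \eqref{eq:orders} by decoupled versions, and $\pi_h$ by $1/G$, in the definitions of $A$ and $B$. This changes $A$ and $B$ by $o_P(\bs G^{-l})$ for every $l$, so \eqref{eq:reduce} is preserved. We keep the same notation. By \eqref{eq:orders}, $A/\bs$ and $B/\bs$ are now \emph{regular arrays} of order $m=2G$, as defined in Section~\ref{sec:arrays}.

The original and decoupled versions of $\sum_{g,h}A_{gh}/\bs$ differ by $o_P(1)$. Both are bounded in $L_4$, by Lemmas~\ref{lem:mom} and~\ref{lem:conc}, so their second moments differ by $o(1)$. The same holds for $\epsilon\bar{\bm s}/\bs$. Therefore
\[
E\Big(\sum_{g,h}A_{gh}\Big)^2=\sigma^2+o(\bs^2),\qquad \frac1n\sum_jE|\bm s_j|^2=\eta^2+o(\bs^2).
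\]
Since $n^{-1}\sum_j|\bm s_j|^2$ has variance $O(\bs^4/G)$, we get $\wh\eta=\eta+o_P(\bs)$.

The value $H_z(x)$ is unchanged when $x$, $\wh B$, and $\wh\kappa$ are divided by a common constant. We therefore measure all these quantities in units of $\bs$. Pass to a subsequence along which $\eta\to\eta_0$, $EF\to F_0$, and $E\|B\|+\eta\to\kappa_0$. By \eqref{eq:reduce} and Lemma~\ref{lem:conc}, $\wh F\pto F_0$ and $\wh\kappa\pto\kappa_0$. The statistics $S,W,m_0,\dots,m_3$ are tight, and they differ by $o_P(1)$ from $\widetilde\theta-\theta,\wh W,\wh m_0,\dots,\wh m_3$. Part (b) now follows from Lemma~\ref{lem:H}(b).

If $\eta_0=0$, then $\sigma\to1$. Moreover $\sum_j\bm x_j^\top\bm s_j\pto0$, and both $|B-A|$ and $\sum_{j\ne k}\bm x_j^\top\bm s_k$ tend to zero in $L_2$. Thus
\begin{equation}\label{eq:eta0}
\eta_0=0\quad\Longrightarrow\quad ES^2\to1,\quad \wh\theta-\theta=S+o_P(1),\quad |B-A|\pto0 .
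\end{equation}

\paragraph{Step 3: Coverage.}
Part (a) follows if, for $z=\pm z_0$,
\begin{equation}\label{eq:goal}
P\big(\widetilde\theta-\theta>H_z^{-1}(U)\big)\to\bar\Phi(z).
\end{equation}
Ties have probability zero, because $U$ is continuous and independent of the data.

\emph{Case 1: $\kappa_0>0$.} Let $\gamma^0(x,w)$ be $\gamma(x,w-F_0)$, computed with the constants $(F_0,\kappa_0)$. By Lemma~\ref{lem:H}(d),
\[
H_z(\widetilde\theta-\theta)-\bar\Phi(z)=\mathcal L\gamma^0+o_P(1),
\]
where $\mathcal L$ is the operator in \eqref{eq:L}. The left side lies in $[-1,1]$ by Lemma~\ref{lem:H}(a). Lemma~\ref{lem:stein} therefore gives $EH_z(\widetilde\theta-\theta)\to\bar\Phi(z)$, which is \eqref{eq:goal}.

\emph{Case 2: $\kappa_0=0$.} Then $\eta_0=0$ and $\|B\|\pto0$. Hence $m_1\pto0$, and $V\pto1$ by \eqref{eq:eta0} and Lemma~\ref{lem:conc}(c). For a smooth, compactly supported function $\gamma$ of $x$ alone, Lemma~\ref{lem:stein} yields $E\{S\gamma(S)-\gamma'(S)\}\to0$. Stein's characterization of the normal law gives $S\dto\mathcal N(0,1)$. By Lemma~\ref{lem:H}(c), $H_z^{-1}(U)\pto z$. This proves \eqref{eq:goal}, and with \eqref{eq:eta0} it also gives both the normal limit and the expansions in (c).

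\paragraph{Step 4: Gaussian cases.}
Suppose $\eta_0=0$. It remains to show that either condition in (c) leads to Case 2. If $\wh\theta-\theta\dto\mathcal N(0,1)$, this follows from \eqref{eq:eta0} and Lemma~\ref{lem:gauss}.

Suppose instead that $\|\bm b^\top\bm v_{it}\|_p^2=o(NT\sigma^2)$, and split $A$ according to \eqref{eq:hoef}. The parts due to $\bm a_i$ and $\bm d_t$ have Frobenius norm $O_P(G^{-1/2})$. The part due to $\bm v_{it}$ has Frobenius norm $o_P(1)$ by Lemma~\ref{lem:mom}. Given the common effects, the part $A^e$ due to $\bm e_{it}$ has independent centered entries above the diagonal, with unconditional fourth moments $O(G^{-4})$. Only $O(G^3)$ terms of $E\tr(A^e)^4$ are nonzero, so this expectation is $O(1/G)$. Thus $\|B\|\pto0$. \qed

\subsection{Proof of Theorem \ref{thm:det}}

We continue with the notation above; now $\eta_0=0$. Let $\Xi=G^{1/2}\sum_gA_{g,G+g}$ and $F_A=\sum_{g,h}A_{gh}^2$. Since $\pi_j=1/G+O(\epsilon)$, \eqref{eq:Ahat} shows that the numerator in $\wh U$ is $\Xi+O_P(G^{-1/2})$. Lemma~\ref{lem:conc}(b), applied to $A$, gives $\wh F_A=EF_A+O_P(G^{-1/2})$. In the decoupled array the columns are exchangeable.

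In Case 2, exchangeability and the independence of the diagonal blocks give $E\Xi^2=EF_A$. Also $\wh W\ge\wh V\pto1$. Hence $\Phi^{-1}(\wh U)$ is tight, and $H_z^{-1}(\wh U)\pto z$ as before.

In Case 1, $F_0\ge\kappa_0^2/2>0$, and the denominator in $\wh U$ tends to $F_0^{1/2}$. The vector $\mathcal T=(S,W,F,m_0,\dots,m_3)$ is invariant under permutations of the columns. The joint law of $(\mathcal T,\Xi)$ is therefore unchanged if the columns in $\Xi$ are permuted uniformly at random. Let $A^\circ$ be $(A_{gh})$ centered by rows and columns. Given the array, the permuted $\Xi$ has mean $G^{-1/2}\sum_{g,h}A_{gh}=o_P(1)$ and variance $G|A^\circ|^2/(G-1)\pto F_0$. By Bolthausen (1984), its standardized conditional law is within Kolmogorov distance
\[
CG^{1/2}\sum_{g,h}|A^\circ_{gh}|^3\big/|A^\circ|^3=O_P(G^{-1/2})
\]
of $\Phi$. So $\wh U$ is asymptotically uniform and independent of $\mathcal T$. Since $H_z(\widetilde\theta-\theta)$ is a function of $\mathcal T$ up to $o_P(1)$, the probability that it exceeds $\wh U$, strictly or weakly, is $EH_z(\widetilde\theta-\theta)+o(1)$. This gives (a).

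In both cases $\Phi^{-1}(\wh U)$ is tight, so (b) and (c) follow as before. \qed

\section{Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:H}}

In this proof, constants depend only on $\alpha$ unless stated otherwise. Let $\langle t\rangle=1+|t|$.

\paragraph{Step 1: The leading term.}
Let $M_l(t)=\int_0^\infty y^le^{-ty-y^2/2}\,dy$. Then $M_0=\bar\Phi/\Phi'$, $M_l'=-M_{l+1}$, and $M_1=1-tM_0$. On $t\ge-z_0$ we have $M_l(t)\asymp\langle t\rangle^{-l-1}$. Put $\Theta_z(t)=\bar\Phi(z)+t\psi_z(t)$ and $\chi=\Theta_z'$. Direct calculation gives
\[
\Theta_z(t)=\begin{cases}\bar\Phi(z)M_1(-t),&t\le z,\\ 1-\Phi(z)M_1(t),&t\ge z,\end{cases}
\qquad \psi_z'(t)=\Theta_z(t)-\mathbb I\{t>z\}.
\]
So $\Theta_z$ is a distribution function with tails $O(\langle t\rangle^{-2})$. Its density satisfies $\chi\ge c\langle t\rangle^{-3}$, and $|\chi^{(l)}|\le C_l\langle t\rangle^{-3-l}$ away from $z$. Since $-\partial_z\Theta_z(t)\ge\Phi'(z)M_1(|t|)$, we also have $\Theta_{-z_0}-\Theta_{z_0}\ge c\langle t\rangle^{-2}$.

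Let $t=x/\sqrt\varsigma$, $\delta=\sqrt{\tau/\varsigma}\le\sqrt2$, $Y=t+\delta Z$, and $\rho=\nu/\varsigma\in(0,1/3]$. Gaussian integration by parts gives $E\{Y\psi_z(Y)\}=x\gamma+\tau\gamma_x$. Because $\gamma_x=E\psi_z'(Y)/\varsigma$ and $V+\tau=(1-\rho)\varsigma$,
\begin{equation}\label{eq:lead}
H_z^0(x):=\bar\Phi(z)+x\gamma-V\gamma_x=(1-\rho)P(Y>z)+\rho\,E\Theta_z(Y).
\end{equation}
This is a distribution function in $x$, and
\begin{equation}\label{eq:margin}
\partial_xH_z^0\ge c\rho\,\varsigma^{-1/2}\langle t\rangle^{-3},\qquad H^0_{-z_0}-H^0_{z_0}\ge c\rho\langle t\rangle^{-2}.
\end{equation}

\paragraph{Step 2: Derivatives of $\gamma$.}
Write $\gamma=\Gamma(x,\varsigma,\tau)$ and regard the three arguments as free. We claim that, if $e=i+2j+2l\ge2$ and $\tau\le2\varsigma$,
\begin{equation}\label{eq:Gam}
|\partial_x^i\partial_\varsigma^j\partial_\tau^l\Gamma|\le C_e\,\varsigma^{-1}\tau^{-(e-1)/2}\langle t\rangle^{-3}.
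\end{equation}
Since $\partial_\tau\Gamma=\frac12\partial_x^2\Gamma$, we may take $l=0$. The derivative then equals $\varsigma^{-(e+1)/2}$ times the convolution, evaluated at $t$, of the $\mathcal N(0,\delta^2)$ density with a generalized function. That generalized function is obtained from $(t\psi_z)'=\chi$ if $j\ge1$, and from $\psi_z''=\chi-\delta_z$ if $j=0$, where $\delta_z$ is the point mass at $z$. In either case at most $e-2$ further operations are applied, each of the form $\partial_t$ or $c_1+c_2t\partial_t$. The result is a function bounded by $C\langle t\rangle^{-3}$, plus a combination of derivatives of $\delta_z$ of order at most $e-2$. The convolution is thus at most $C\delta^{-(e-1)}\langle t\rangle^{-3}$, which proves \eqref{eq:Gam}.

Let $\mu^{-2}=\nu^{-1}+\ell^{-2}$. We have $|\partial_V^j\nu|\le C\nu\ell^{-2j}$, and the derivatives of order $j\ge1$ of $(V,\nu)\mapsto\sqrt{V^2+\nu^2}$ are bounded by $C\nu^{1-j}$. Hence $|\partial_V^j\varsigma|+|\partial_V^j\tau|\le C\nu\mu^{-2j}$ for $1\le j\le3$. The chain rule, \eqref{eq:Gam}, and $\tau\ge\nu$ now give
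\begin{equation}\label{eq:gam}
|\partial_x^i\partial_V^j\gamma|\le C\varsigma^{-1}\nu^{(1-i)/2}\mu^{-2j}\langle t\rangle^{-3}\qquad(i+2j\ge2,\ i+j\le3).
\end{equation}
Note that $\ell\ge\kappa$ and $\varsigma\ge\nu\ge\Lambda\kappa^2$, so $\mu\ge\kappa/\sqrt2$. Since $\psi_z$ and $\psi_z'$ are bounded, this proves the bounds in (d). Continuity holds because $\Gamma$, $\varsigma$, and $\tau$ are smooth when $\kappa>0$.

\paragraph{Step 3: The remainder.}
Let $R_z=H_z-H_z^0$. Because $\|B\|\le\kappa$ and $W\le2\ell^2$, we have $|m_0|\le2\kappa\ell^2$ and $|m_l|\le2\kappa^l\ell^2$ for $l=1,2,3$. Using \eqref{eq:gam}, $\nu^{-1/2}\le\mu^{-1}$, and $\kappa\le\sqrt2\mu$, we obtain
\[
|R_z|+\nu^{1/2}|\partial_xR_z|\le C\varsigma^{-1}\nu^{1/2}\kappa\,(1+\ell^2/\nu)\langle t\rangle^{-3}.
\]
Since $\varsigma/\nu\le3+\ell^2/\nu$, it follows that
\begin{equation}\label{eq:rem}
\begin{split}
|R_z|+\varsigma^{1/2}|\partial_xR_z|&\le C\rho\langle t\rangle^{-3}\Big(\frac{\kappa}{\sqrt\nu}+\frac{\kappa\ell^3}{\nu^2}\Big)\\
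&\le C\rho\langle t\rangle^{-3}\big(\Lambda^{-1/2}+\Lambda^{-2}\big).
\end{split}
\end{equation}
For large $\Lambda$, comparing \eqref{eq:rem} with \eqref{eq:margin} proves (a). Part (b) follows from \eqref{eq:lead}, \eqref{eq:rem}, and $\varsigma\le(1+3\Lambda)\ell^2$. Under the conditions of (c), $\varsigma\to1$ while $\tau\to0$ and $\rho\to0$, so (c) follows from the same two displays. \qed

\subsection{Moment Bounds and Decoupling}

\begin{lemma}\label{lem:mom}
Let $a_i,d_t,v_{it},e_{it}$ be the components, as in \eqref{eq:hoef}, of any centered function of $(\bm\alpha_i,\bm\xi_t,\bm\varepsilon_{it})$ in $L_p$. For any index sets $I$ and $J$,
\[
\Big\|\sum_Ia_i\Big\|_4\le C|I|^{1/2}\|a_i\|_4,\qquad
\Big\|\sum_Jd_t\Big\|_4\le C|J|^{1/2}\|d_t\|_p,
\]
\[
\Big\|\sum_{I\times J}v_{it}\Big\|_4\le C(|I||J|)^{1/2}\|v_{it}\|_p .
\]
The last bound also holds with $e$ in place of $v$.
\end{lemma}

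\begin{proof}
The second bound is the fourth-moment case of Shao and Yu (1996, Theorem 4.1), which applies to centered sequences with $\alpha(s)\le C_0s^{-\lambda}$ and $\lambda>2p/(p-4)$.

For the first bound we use two published results. For a strictly stationary mixing field, the maximal correlation between any two sets at distance at least $s$ is at most $2\pi\alpha_{\infty,\infty}(s)$ (Bradley 1993). If centered variables $Y_i$ have maximal correlation at most $1/2$ between any two disjoint subfamilies, then $E(\sum Y_i)^4\le C\{\sum EY_i^4+(\sum EY_i^2)^2\}$ (Utev and Peligrad 2003, Theorem 2.1). Apply these on each residue class of $\mathbb Z^2$ modulo a fixed integer exceeding $4\pi C_0$.

For the third bound, condition on $\{\bm\xi_t\}$ and apply the first bound to $\sum_Jv_{it}$. Then condition on $\bm\alpha_i$, apply the second bound, and use Jensen's inequality. The $e_{it}$ are independent and centered given the common effects, so Rosenthal's inequality applies to them.
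\end{proof}

Trim the groups by deleting the sites named in Assumption~\ref{as:tune}, and keep the first $\lfloor T/G\rfloor-\lceil T^{1/8}\rceil$ periods of each time block. The \emph{decoupled} variables are those in \eqref{eq:orders}, computed on the trimmed sets from latent variables that are independent across groups and across time blocks, with unchanged laws within each. They also satisfy \eqref{eq:orders}.

\begin{lemma}\label{lem:couple}
Let $Y$ collect the variables in \eqref{eq:orders}, each divided by its bound there, and let $\widetilde Y$ be the decoupled version. On an enlarged probability space, $|Y-\widetilde Y|=o_P(G^{-l})$ for every $l$.
\end{lemma}

\begin{proof}
The dimension of $Y$ is $d\le CG^2$. Let $Y^\circ$ be the trimmed version of $Y$. By Lemma~\ref{lem:mom}, $|Y-Y^\circ|=O_P(G^Cn^{-1/16})$.

Given $\{\bm\alpha_i\}$ and $\{\bm\varepsilon_{it}\}$, the variable $\exp(\mathrm iu^\top Y^\circ)$ is a product of functions of modulus one, each depending on one trimmed time block. By the covariance inequality for bounded variables, making these blocks independent changes its mean by at most $16G\alpha(\lceil T^{1/8}\rceil)$. Now condition on the decoupled time effects and on $\{\bm\varepsilon_{it}\}$, and argue in the same way for the groups. The characteristic functions of $Y^\circ$ and $\widetilde Y$ thus differ uniformly by at most $\Delta=n^{-1/16}$ for large $n$.

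Add independent $\mathcal N(\bm 0,\delta^2\bm I_d)$ noise to each vector, with $\delta=\Delta^{1/(4d)}$. By Fourier inversion, the resulting densities differ by at most $\Delta(2\pi\delta^2)^{-d/2}$. Each law puts mass at most $Cd\delta^2$ outside $[-1/\delta,1/\delta]^d$. Their total variation distance is therefore at most $\Delta^{1/2}+Cd\delta^2$. Since $G^2\log G=o(\log n)$, we have $\delta=o(G^{-l})$ for every $l$. A maximal coupling of the two smoothed laws completes the proof.
\end{proof}

\subsection{Regular Arrays}\label{sec:arrays}

Let $\zeta_j$ and $\zeta_{jk}=\zeta_{kj}$ be independent random elements. Consider a sequence of symmetric $m\times m$ matrices $B$ with zero diagonal, where $m\to\infty$. We call it \emph{regular} if $B_{jk}$ is a centered function of $(\zeta_j,\zeta_k,\zeta_{jk})$ and
\[
\|B_{jk}\|_4\le Cm^{-1},\qquad \|E(B_{jk}\mid\zeta_j)\|_4\le Cm^{-3/2}.
\]
Write $L_{jk}=E(B_{jk}\mid\zeta_j)$, $w_{jk}=B_{jk}-L_{jk}-L_{kj}$, and $a_j=\sum_kL_{jk}$. Then
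\[
S=\sum_{j<k}B_{jk}=\sum_ja_j+\sum_{j<k}w_{jk}.
\]
We use the statistics in \eqref{eq:stats}, and set $\omega^4=\sum_j\{r_j^4+(B^2)_{jj}^2\}$.

\begin{lemma}[Concentration]\label{lem:conc}
For a regular array:
\begin{enumerate}[label=(\alph*)]
\item $\|S\|_4+\|W\|_2+\|F\|_2\le C$ and $E\omega^4\le C/m$;
\item $\Var F\le C/m$ and $\Var\|B\|\le Cm^{-1/2}$;
\item if $\|B\|\pto0$, then $V-ES^2\pto0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Martingale differences satisfy $\|\sum Y_j\|_4^2\le C\sum\|Y_j\|_4^2$. Applying this given $\zeta_j$ yields $\|r_j\|_4\le Cm^{-1/2}$ and $\|\sum_{k<j}w_{jk}\|_4\le Cm^{-1/2}$. Applying it once more yields $\|S\|_4\le C$. Also $\|(B^2)_{jj}\|_2\le C/m$. This proves (a).

Let $B^{j}$ be $B$ with row and column $j$ set to zero. It does not depend on the group of variables $(\zeta_j,(\zeta_{jk})_{k<j})$, and these groups are independent. The Efron--Stein inequality (Boucheron, Lugosi, and Massart 2013, Chapter 3) gives
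\[
\Var\mathcal T(B)\le\sum_jE\{\mathcal T(B)-\mathcal T(B^j)\}^2
\]
for any square-integrable statistic $\mathcal T$. For $F$, the difference is $(B^2)_{jj}$. For $\|B\|$, take a unit eigenvector $y$ with eigenvalue $\pm\|B\|$. Since $B_{jj}=0$, we have $y^\top B^jy=\pm\|B\|(1-2y_j^2)$. Hence $0\le\|B\|-\|B^j\|\le2\|B\|y_j^2$, and the squared differences sum to at most $4\max_j(By)_j^2\le4\omega^2$. This proves (b).

For $W$, the difference is $2(Br)_j+r_j^2-(B^2)_{jj}$, so $\Var W\le CE(\|B\|^2W)+C/m$. By (a) and (b), $\|B\|^4\le4F^2$ is uniformly integrable. Thus $\|B\|\pto0$ implies $\Var W\to0$. Finally, $EV=ES^2$, because entries with no common index are uncorrelated.
\end{proof}

For a function $\gamma(x,w)$, define
\begin{equation}\label{eq:L}
\mathcal L\gamma=S\gamma-V\gamma_x+(m_0-2m_1)\gamma_w+\tfrac12m_1\gamma_{xx}+2m_2\gamma_{xw}+2m_3\gamma_{ww},
\end{equation}
with $\gamma$ and its derivatives evaluated at $(S,W)$.

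\begin{lemma}[Stein Identity]\label{lem:stein}
Let $B$ be regular, and let $\gamma$ be bounded with bounded continuous derivatives up to order three. If $Y_m$ is uniformly bounded and $Y_m-\mathcal L\gamma\pto0$, then $EY_m\to0$.
\end{lemma}

\begin{proof}
Let $\bm z=(S,W)$, and let $\bm z^{jk}$ be its value after the rows and columns $j$ and $k$ are set to zero. Since $B_{jk}$ is centered and independent of $\bm z^{jk}$,
\[
\Psi=\sum_{j<k}B_{jk}\gamma(\bm z^{jk})\quad\text{satisfies}\quad E\Psi=0 .
\]
Expanding the squares in $W$ gives $\bm z^{jk}=\bm z-\bm p_j-\bm p_k+\bm p_{jk}$, where
\begin{align*}
\bm p_j&=\big(r_j,\ 2(Br)_j+r_j^2-(B^2)_{jj}\big),\\
\bm p_{jk}&=\big(B_{jk},\ 2(B^2)_{jk}+2B_{jk}(r_j+r_k-B_{jk})\big).
\end{align*}
Let $\epsilon=\max|\bm p_j|+\max|\bm p_{jk}|$ and $\Delta_j=\gamma(\bm z-\bm p_j)-\gamma(\bm z)$. Taylor's theorem gives $\Delta_j=-\nabla\gamma^\top\bm p_j+O(\epsilon|\bm p_j|)$ and
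\[
\gamma(\bm z^{jk})=\gamma+\Delta_j+\Delta_k+\bm p_j^\top\nabla^2\gamma\,\bm p_k+\nabla\gamma^\top\bm p_{jk}+O\big(\epsilon|\bm p_j||\bm p_k|+\epsilon|\bm p_{jk}|\big).
\]
Multiply by $B_{jk}$ and sum, using $\sum_{j<k}B_{jk}(\Delta_j+\Delta_k)=\sum_jr_j\Delta_j$. If we keep only $(r_j,2(Br)_j)$ from $\bm p_j$ and $(B_{jk},2(B^2)_{jk})$ from $\bm p_{jk}$, the main terms are
\[
S\gamma-(W\gamma_x+2m_1\gamma_w)+\tfrac12(m_1\gamma_{xx}+4m_2\gamma_{xw}+4m_3\gamma_{ww})+(F\gamma_x+m_0\gamma_w)=\mathcal L\gamma .
\]

To bound the rest, fix $D\ge1+2\sup_mEF$ and let $\mathcal E=\{F+\omega^2\le D\}$. We have $|r_j|\le\omega$, $|B_{jk}|\le\omega$, $|(B^2)_{jk}|\le\omega^2$, and $|(Br)_j|\le\omega W^{1/2}$. On $\mathcal E$, therefore,
\[
\epsilon\le C_D\,\omega(1+W)^{1/2},\qquad \sum_j|\bm p_j|^2\le C_D(1+W),\qquad \sum_{j<k}|\bm p_{jk}|^2\le C_D .
\]
The discarded parts of $(\bm p_j)$ and $(\bm p_{jk})$ have Euclidean norm at most $C_D\omega$. By the Cauchy--Schwarz inequality, $|\Psi-\mathcal L\gamma|\le C_D\,\omega(1+W)^{3/2}$ on $\mathcal E$. By H\"older's inequality and Lemma~\ref{lem:conc}(a), this bound has mean $O(m^{-1/4})$.

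Next, Lemma~\ref{lem:conc} gives $E(F+\omega^2-EF)^2\le C/m$, so $P(\mathcal E)\to1$. Since $|\Psi|\le CmF^{1/2}$,
\[
E|\Psi|\mathbb I_{\mathcal E^c}\le CmD^{-3/2}E(F+\omega^2-EF)^2\le CD^{-3/2}.
\]
Finally, $|\mathcal L\gamma|\mathbb I_{\mathcal E}\le C_D(1+|S|+W)$ is bounded in $L_2$, so $E(Y_m-\mathcal L\gamma)\mathbb I_{\mathcal E}\to0$. Together these give $\limsup|EY_m|\le CD^{-3/2}$. Let $D\to\infty$.
\end{proof}

The last lemma is a fourth-moment argument of the kind introduced by de Jong (1987).

\begin{lemma}[Gaussian Limits]\label{lem:gauss}
If $B$ is regular and $S\dto\mathcal N(0,1)$, then $\|B\|\pto0$.
\end{lemma}

\begin{proof}
Let $M=\log m$. Let $\bar a_j$ be $a_j\mathbb I\{|a_j|\le Mm^{-1/2}\}$ minus its mean. Let $\bar w_{jk}$ be $w_{jk}\mathbb I\{|w_{jk}|\le M/m\}$, centered so that its conditional means given $\zeta_j$ and given $\zeta_k$ vanish. Put $\bar S=\sum_j\bar a_j+\sum_{j<k}\bar w_{jk}$. The fourth-moment bounds give $E(S-\bar S)^2+E|w-\bar w|^2\le C/M^2$.

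Expand a moment or cumulant of $\bar S$, of order at most six, into tuples of summands. A tuple contributes nothing if some index occurs exactly once. Each summand is bounded by $CM$ times a factor $m^{-1/2}$ for each of its indices. The tuples in which some index occurs at least three times thus contribute $O(M^6m^{-1/2})$ in total.

In the remaining tuples every index occurs exactly twice. Each latent variable then enters at most two factors, so repeated use of the Cauchy--Schwarz inequality bounds the expected product by the product of the $L_2$ norms. Hence $E\bar S^6\le C$. Since $\bar S\dto\mathcal N(0,1)$, its fourth cumulant tends to zero.

Only connected tuples contribute to that cumulant. Those in which every index occurs twice are the four-cycles and the paths $\bar a_j\bar w_{jk}\bar w_{kl}\bar a_l$. The cumulant therefore equals
\[
3E\tr\bar w^4+12E|\bar w\bar a|^2+o(1).
\]
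Both terms are nonnegative, so $\|\bar w\|\pto0$. The result follows from $\|B\|\le\|\bar w\|+|w-\bar w|+2|L|$ and $E|L|^2\le C/m$.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

All latent variables below are independent and, unless stated otherwise, standard normal.

Parts (a) and (b) use the same argument. Fix an integer $k>2/(1-\alpha)$. Suppose $k$ DGPs in $\mathcal B$ lie within total variation distance $(1-\alpha)/2$ of a base DGP, and their values of $\theta$ are at least $d$ apart. Under the base DGP, a valid interval covers each of these values with probability at least $(1-\alpha)/2-o(1)$. The probabilities sum to more than one. Hence, with probability bounded away from zero, the interval covers two of the values and has length at least $d$.

\paragraph{Proof of (a).}
Let $y_{it}=\theta+c_1\alpha_i+c_2\alpha_i'\xi_t+\varepsilon_{it}$, with $c_1\in\{0,T^{-1/2},1\}$ and $c_2\in\{0,1\}$. These choices include all five regimes. Given $\{\alpha_i'\}$ and $\{\xi_t\}$, this is a Gaussian location model with information $\{c_1^2/N+1/(NT)\}^{-1}\le2/\sigma^2$. A shift of $\theta$ by $c\sigma$ therefore moves the law by at most $c$ in total variation. So we may take $d$ to be a small multiple of $\sigma$.

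\paragraph{Proof of (b).}
Let $D_t$ be Bernoulli$(1/2)$ and $\xi_t\sim\mathcal N(c/\sqrt T,1)$, with $c\in[0,1]$. Set
\[
\bm X_{it}=(1,\ D_t\xi_t),\qquad y_{it}=(1-D_t)\xi_t+\varepsilon_{it}.
\]
The slope of the population projection is $\theta=-c^2/(2T+c^2)$. Here $\bm a_i=\bm 0$ and $\bm\Sigma=\Var(\bm d_t)/T+\bm Q/(NT)$. Given $D_t$, the vector $\bm d_t$ is a polynomial of degree at most two in a normal variable. The $L_p$ and $L_2$ norms of its linear combinations are thus comparable, and Assumption~\ref{as:mom} holds.

At $c=0$ we have $\sigma^2=2/(NT)$ and $\eta^2\sim1/(2T^2)$, so $\sigma=o(\bs)$ and $\bs\asymp1/T$. The law at $c$ is within total variation distance $c$ of the law at $0$. Taking $k$ distinct small values of $c$ gives $d\asymp\bs$.

\paragraph{Proof of (c).}
Let $y_{it}=\theta+\alpha_i\xi_t$ with $\xi_t\sim\mathcal N(c/\sqrt T,1)$. The case $c=0$ is in V\&N and the case $c=1$ is in I\&N. For each fixed $c$, the DGP belongs to $\mathcal B$ once $T\ge c^2$, and the laws for different $c$ are mutually contiguous.

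Suppose that, under $c=0$ or $c=1$, a valid interval lies in $[\wh\theta-q\sigma,\wh\theta+q\sigma]$ with probability tending to one. By contiguity, under every fixed $c$ it lies within $q\sqrt{2/(NT)}$ of $\wh\theta$ with probability tending to one. Now $\sqrt{NT}(\wh\theta-\theta)$ has the law of $Z_1(Z_2+c)$, for independent standard normal $Z_1$ and $Z_2$. The limiting coverage is thus at most $P(|Z_1(Z_2+c)|\le\sqrt2q)$. This is below $1-\alpha$ for large $c$, a contradiction. \qed

\end{document}
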